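\documentclass{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,times}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\ms}{\mathbb{S}}
\newcommand{\ud}{\,\mathrm{d}}

\begin{document}
\title{\Large\bf A short proof of the higher order Bol's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the volume comparison theorems of Li and Wei for conformal metrics on $\mr^n$ with a one-sided bound on the Q-curvature. Both sharp inequalities for radial metrics, together with their rigidity, come from one positive monotone kernel satisfying $k(\tau)+k(1/\tau)=1$. No normality criterion or classification theorem is quoted. As an application, we remove the radial symmetry from the sharp lower bound, as Li and Wei conjectured.
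\end{abstract}

\section{Introduction}

A volume comparison theorem turns a pointwise bound on curvature into a bound on volume. For Ricci curvature bounded from below, this is done by the theorem of Bishop and Gromov. For Gaussian curvature bounded from above, it is done by Bol's inequality \cite{Bol}. One form of the latter, essentially Ding's lemma in \cite{CL}, says that a conformal metric on $\mr^2$ with curvature at most $1$ has area at least $4\pi$.

In higher dimensional conformal geometry, Branson's Q-curvature \cite{Bra} takes the place of the Gaussian curvature. Throughout this paper, $n\geq4$ is even and $g=e^{2u}|dx|^2$ is a smooth metric on $\mr^n$. Its Q-curvature and scalar curvature are given by
\begin{equation}\label{eq:curv}
(-\Delta)^{\frac n2}u=Q_ge^{nu},\qquad R_g=2(n-1)e^{-2u}\Big(-\Delta u-\frac{n-2}{2}|\nabla u|^2\Big).
\end{equation}
The functions
$$U_\lambda(x)=\log\frac{2\lambda}{\lambda^2+|x|^2},\qquad\lambda>0,$$
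describe the unit sphere, which has $Q_g=(n-1)!$, $R_g=n(n-1)$ and volume $|\ms^n|$. The metric $g$ has \emph{finite total Q-curvature} if $Q_ge^{nu}\in L^1(\mr^n)$. It is \emph{normal} if, in addition,
\begin{equation}\label{eq:normal}
u(x)=\frac{2}{(n-1)!|\ms^n|}\int_{\mr^n}\log\frac{|y|}{|x-y|}\,Q_g(y)e^{nu(y)}\ud y+C.
\end{equation}

The examples of Chang and Chen \cite{CC} show that a bound on $Q_g$ does not by itself control the volume. Li and Wei \cite{LW} discovered that it does when $R_g\geq0$ near infinity, that is, outside a compact set. They began with the following estimate.

\begin{theorem}[Theorem 1.1 in \cite{LW}]\label{thm:half}
Let $g$ have finite total Q-curvature. If $R_g\geq0$ near infinity and $Q_g\leq(n-1)!$, then $\int_{\mr^n}e^{nu}\ud x>\frac12|\ms^n|$.
\end{theorem}

Their main result, the higher order Bol's inequality, is the sharp comparison for radial metrics.

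\begin{theorem}[Theorems 1.3, 1.4, 6.1 and 6.2 in \cite{LW}]\label{thm:main}
Let $g$ have finite total Q-curvature, and assume that $R_g\geq0$ near infinity or that $g$ is normal. Let $u$ be radially symmetric.
\begin{enumerate}
\item[(i)] If $Q_g\leq(n-1)!$, then $\int_{\mr^n}e^{nu}\ud x\geq|\ms^n|$.
\item[(ii)] If $Q_g\geq(n-1)!$, then $\int_{\mr^n}e^{nu}\ud x\leq|\ms^n|$.
\end{enumerate}
In either case, equality holds exactly when $u=U_\lambda$ for some $\lambda>0$.
\end{theorem}

The proof in \cite{LW} first quotes the criterion that $R_g\geq0$ near infinity implies normality \cite{CQY,WW}. It then builds an auxiliary normal metric from the logarithmic potential of $e^{nu}$. A Pohozaev identity for that metric is obtained along a sequence of radii, by splitting a singular double integral into three regions. Rigidity is taken from the classification theorems of \cite{Lin,WX,Xu,Mar}. Ghosh and Hyder \cite{GH} use the same auxiliary metric and splitting in their extension to conical singularities. Li \cite{Li} proved (ii) without symmetry when $R_g\geq0$ near infinity. His argument uses the normality criterion, the asymptotics of the spherical means of $\Delta u$ and $|\nabla u|^2$, and the classification.

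Our purpose is to give a simpler proof. The singular kernel $x\cdot(x-y)/|x-y|^2$ of the Pohozaev identity, once averaged over spheres, becomes a nondecreasing function $k$ of $|x|/|y|$ with
$$0<k<1,\qquad k(\tau)+k(1/\tau)=1.$$
If one averages first, every integral converges absolutely, and there is no need for an auxiliary metric, a splitting or an asymptotic expansion. Both (i) and (ii) are then read off from the identity \eqref{eq:identity}. The monotonicity of $k$ gives the rigidity after one integration by parts, which replaces the classification theorems.

Since the proof of (i) uses only an upper bound for $-ru'$, it is compatible with symmetrization. This yields Conjecture 1 of \cite{LW}.

\begin{theorem}\label{thm:general}
Let $g$ have finite total Q-curvature, and assume that $R_g\geq0$ near infinity or that $g$ is normal. If $Q_g\leq(n-1)!$, then
$$\int_{\mr^n}e^{nu}\ud x\geq|\ms^n|.$$
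Equality holds exactly when $u=U_\lambda(\cdot-x_0)$ for some $\lambda>0$ and $x_0\in\mr^n$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:general} was known for radial metrics and for certain polynomial Q-curvatures \cite{LW}, and when $0\leq R_g\leq C$ near infinity \cite{Li}. We know of no earlier proof in general. It is not used in the proofs of Theorems \ref{thm:half} and \ref{thm:main}. The result of \cite{LW} on compact four-manifolds is independent of these theorems and is not discussed here.
\end{remark}

Section \ref{sec:rep} derives a formula for $\Delta u$ from the geometric hypothesis. Section \ref{sec:poh} introduces the kernel, proves Theorem \ref{thm:half}, and records the Pohozaev identity in the form we need. Theorem \ref{thm:main} is proved in Section \ref{sec:radial}, and Theorem \ref{thm:general} in Section \ref{sec:app}.

\section{Integral representation of the Laplacian}\label{sec:rep}

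We write $B_R(x)$ for a Euclidean ball, $B_R=B_R(0)$, and $\fint$ for an average. Integrals without a domain are over $\mr^n$, and radial functions are also regarded as functions of $r=|x|$. Constants $C$ may depend on $u$ but not on $R$. Fix $\eta\in C_c^\infty(B_2)$ with $0\leq\eta\leq1$ and $\eta=1$ on $B_1$, and put $\eta_R(x)=\eta(x/R)$. Set
$$K=\frac{Q_g}{(n-1)!},\qquad\rho=\frac{2e^{nu}}{|\ms^n|},\qquad M=\int\rho\ud x,\qquad If(x)=(n-2)\int\frac{f(y)}{|x-y|^2}\ud y.$$
Finite total Q-curvature means $K\rho\in L^1(\mr^n)$. For the unit sphere, $K\equiv1$ and $M=2$.

The next lemma is a weak form of the criterion of \cite{CQY,WW}, and it is the only place where scalar curvature or normality enters. The use of Pizzetti's formula follows Martinazzi \cite{Mar}.

\begin{lemma}\label{lem:rep}
Let $g$ have finite total Q-curvature. If $R_g\geq0$ near infinity or $g$ is normal, then
\begin{equation}\label{eq:rep}
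-\Delta u=I(K\rho).
\end{equation}
\end{lemma}

\begin{proof}
If $g$ is normal, apply $-\Delta$ to \eqref{eq:normal}, using $\Delta\log|x|=(n-2)|x|^{-2}$.

If $R_g\geq0$ near infinity, then $|\nabla u|^2\leq-\Delta u$ outside a compact set, by \eqref{eq:curv} and $n\geq4$. Hence
$$\int\eta_R^2|\Delta u|\leq C-\int\eta_R^2\Delta u=C+2\int\eta_R\nabla\eta_R\cdot\nabla u\leq C+\frac12\int\eta_R^2|\Delta u|+2\int|\nabla\eta_R|^2,$$
so $\int_{B_R}|\Delta u|\leq CR^{n-2}$ for $R\geq1$. Also $\int_{B_R}|x-y|^{-2}\ud x\leq CR^{n-2}$ uniformly in $y$. Thus the continuous function $h=\Delta u+I(K\rho)$ satisfies $\fint_{B_R}|h|\leq CR^{-2}$.

Since $\frac{2}{(n-1)!|\ms^n|}\log\frac1{|x|}$ is a fundamental solution of $(-\Delta)^{n/2}$, we have $\Delta^{n/2-1}h=0$ in distributions, and so $h$ is smooth and polyharmonic. By Pizzetti's mean value formula, $\fint_{B_R(x)}h$ is a polynomial in $R$ with constant term $h(x)$. This polynomial tends to $0$ as $R\to\infty$, so $h(x)=0$.
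\end{proof}

\section{Pohozaev identity}\label{sec:poh}

For $r>0$ and $y\neq0$, define
\begin{equation}\label{eq:k}
k\Big(\frac r{|y|}\Big)=\frac{n-2}{|\ms^{n-1}|r^{n-2}}\int_{B_r}\frac{\ud x}{|x-y|^2}=\fint_{\partial B_r}\frac{x\cdot(x-y)}{|x-y|^2}\ud\sigma(x).
\end{equation}
The two expressions agree by the divergence theorem for the field $(x-y)/|x-y|^2$. They depend only on $r/|y|$ by rotation and scaling.

\begin{lemma}\label{lem:k}
The function $k$ is nondecreasing, $0<k<1$, and $k(\tau)+k(1/\tau)=1$. Consequently, every $f\in L^1(\mr^n)$ satisfies
\begin{equation}\label{eq:square}
\iint k\Big(\frac{|x|}{|y|}\Big)f(x)f(y)\ud x\ud y=\frac12\Big(\int f\ud x\Big)^2.
\end{equation}
\end{lemma}

\begin{proof}
The first expression in \eqref{eq:k} is positive. As a function of $y\in\mr^n$ it is radial, and it is superharmonic because $|x|^{-2}$ is superharmonic for $n\geq4$. By the minimum principle it is nonincreasing in $|y|$, so $k$ is nondecreasing. Averaging
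$$\frac{x\cdot(x-y)}{|x-y|^2}+\frac{y\cdot(y-x)}{|x-y|^2}=1$$
over $|x|=\tau$ and $|y|=1$ gives $k(\tau)+k(1/\tau)=1$, and hence $k<1$. Exchanging $x$ and $y$ in the double integral now gives \eqref{eq:square}.
\end{proof}

Let $\bar u(r)=\fint_{\partial B_r}u\ud\sigma$. Integrating \eqref{eq:rep} over $B_r$ and dividing by $|\ms^{n-1}|r^{n-2}$, we obtain
\begin{equation}\label{eq:slope}
-r\bar u'(r)=\int k\Big(\frac r{|y|}\Big)K(y)\rho(y)\ud y.
\end{equation}
In particular, $r\bar u'$ is bounded.

\begin{proof}[\bf Proof of Theorem \ref{thm:half}]
Suppose that $M\leq1$. Since $K\leq1$, \eqref{eq:slope} gives $-r\bar u'\leq1$. By Jensen's inequality, $\fint_{\partial B_r}e^{nu}\ud\sigma\geq e^{n\bar u(r)}\geq e^{n\bar u(1)}r^{-n}$ for $r\geq1$. Then $M=\infty$, a contradiction.
\end{proof}

The only Pohozaev identity we need is the fundamental theorem of calculus.

\begin{lemma}\label{lem:poh}
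Let $v$ be radial and locally absolutely continuous in $r\in(0,\infty)$, with $rv'$ bounded and $e^{nv}\in L^1(\mr^n)$. Then $r^ne^{nv(r)}\to0$ as $r\to0$ and as $r\to\infty$, and
$$\int e^{nv}\ud x=\int(-rv')e^{nv}\ud x.$$
\end{lemma}

\begin{proof}
Let $P=r^ne^{nv}$. Its derivative $P'=n(1+rv')r^{n-1}e^{nv}$ is integrable on $(0,\infty)$, so $P$ has limits at both ends. They vanish because $P/r$ is integrable too. Thus $\int_0^\infty P'\ud r=0$.
\end{proof}

\section{Bol's inequality for radial solutions}\label{sec:radial}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
\emph{The inequalities.} In case (i) we may assume $M<\infty$, and in case (ii) we have $M\leq\int K\rho<\infty$. As $u=\bar u$, Lemma \ref{lem:poh} and \eqref{eq:slope} give
$$M=\int(-ru')\rho\ud x=\iint k\Big(\frac{|x|}{|y|}\Big)K(y)\rho(x)\rho(y)\ud x\ud y.$$
Subtracting this from \eqref{eq:square} with $f=\rho$, we get
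\begin{equation}\label{eq:identity}
\frac{M(M-2)}2=\iint k\Big(\frac{|x|}{|y|}\Big)\big(1-K(y)\big)\rho(x)\rho(y)\ud x\ud y.
\end{equation}
Since $k>0$, this proves (i) and (ii). It also shows that in either case $M=2$ if and only if $K\equiv1$.

\medskip
\emph{Rigidity.} Each $U_\lambda$ gives equality. Conversely, let $M=2$ and $K\equiv1$. We compare $u_1=u$ with $u_2=U_1$, writing $\rho_i=2e^{nu_i}/|\ms^n|$. Lemma \ref{lem:rep} applies to both, so both satisfy \eqref{eq:slope} with $K\equiv1$. For $m\in(0,2)$, define $r_i(m)$ by $\int_{B_{r_i(m)}}\rho_i=m$, and put
$$p_i=\frac{r_i}{r_i'}=|\ms^{n-1}|\,r_i^n\rho_i(r_i),\qquad\psi=\frac{r_1}{r_1+r_2}\in(0,1).$$
Then $\psi'=\psi(1-\psi)(1/p_1-1/p_2)$, and $p_i\to0$ at both ends of $(0,2)$ by Lemma \ref{lem:poh}. Moreover, by \eqref{eq:slope},
$$p_i'(m)=n\big(1+r_iu_i'(r_i)\big)=n-n\int_0^2k\Big(\frac{r_i(m)}{r_i(l)}\Big)\ud l.$$
Let
$$D(m,l)=k\Big(\frac{r_1(m)}{r_1(l)}\Big)-k\Big(\frac{r_2(m)}{r_2(l)}\Big).$$
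The relation $k(\tau)+k(1/\tau)=1$ gives $D(l,m)=-D(m,l)$. If $\psi(m)\geq\psi(l)$, then $r_1(m)/r_1(l)\geq r_2(m)/r_2(l)$, and so $D(m,l)\geq0$ because $k$ is nondecreasing. Integrating by parts, we find
\begin{align*}
\int_0^2\psi(1-\psi)\frac{(p_1-p_2)^2}{p_1p_2}\ud m
&=-\int_0^2(p_1-p_2)\psi'\ud m=\int_0^2(p_1'-p_2')\psi\ud m\\
&=-\frac n2\int_0^2\!\!\int_0^2D(m,l)\big(\psi(m)-\psi(l)\big)\ud l\ud m\leq0.
\end{align*}
Hence $p_1\equiv p_2$. Then $\psi$ is constant, so $r_1=\lambda r_2$ for some $\lambda>0$. The equation $p_1=p_2$ now reads $\lambda e^{u(\lambda r)}=e^{U_1(r)}$ for all $r>0$, that is, $u=U_\lambda$.
\end{proof}

\begin{remark}
Identity \eqref{eq:identity} is an explicit form of the relation that Li and Wei reach through their auxiliary metric in \cite[Section 6]{LW}. The exchange of $x$ and $y$ is the device behind Xu's Pohozaev identity \cite{Xu}. Spherical means of the same kernel are used in \cite{CQY,Li} to study $u$ at infinity. The rigidity step is a differential form of McCann's displacement convexity \cite{McC}, in the variable $\log r$. Related transport arguments for radial Keller--Segel equilibria appear in \cite{CaC,CCH}.
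\end{remark}

\section{Application to non-radial solutions}\label{sec:app}

Let $f^*$ denote the symmetric decreasing rearrangement of $f$. In this section only, we use two classical inequalities.
\begin{itemize}
\item \emph{P\'olya--Szeg\H{o}} \cite[Lemma 7.17]{LL}. If $0\leq w\in H^1(\mr^n)$, then $w^*\in H^1(\mr^n)$ and $\int|\nabla w^*|^2\leq\int|\nabla w|^2$.
\item \emph{Riesz, with Lieb's equality case} \cite[Theorems 3.7 and 3.9]{LL}. If $0\leq w,f\in L^1(\mr^n)$, then $\int w\,If\leq\int w^*I(f^*)$. If the two sides are equal, finite and positive, then $f=f^*(\cdot-x_0)$ a.e.\ for some $x_0\in\mr^n$.
\end{itemize}
We apply them to truncations of $u$, following Talenti's method \cite{Tal}. For second order equations, the combination of an isoperimetric inequality with a Pohozaev identity is well known; see \cite{CK,Esp}.

\begin{proof}[\bf Proof of Theorem \ref{thm:general}]
We may assume $M<\infty$, so each set $\{u>t\}$ has finite measure. Define $v$ by $\rho^*=2e^{nv}/|\ms^n|$. It is radial, nonincreasing and finite for $r>0$, and $\int\rho^*=M$. Put
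$$F(r)=\frac1r\int k\Big(\frac r{|y|}\Big)\rho^*(y)\ud y=\frac1{|\partial B_r|}\int_{B_r}I(\rho^*)\ud x,$$
so that $0<rF\leq M$. We claim that $v$ is locally absolutely continuous on $(0,\infty)$ and that
\begin{equation}\label{eq:claim}
0\leq-v'\leq F\quad\text{a.e.}
\end{equation}

Fix $s<t$. Let $\theta(\tau)=\min\{(\tau-s)^+,t-s\}$, $\Theta(\tau)=\int_{-\infty}^\tau\theta$ and $w=\theta(u)$, so that $w^*=\theta(v)$. Both $w$ and $\Theta(u)$ are at most a constant times $e^{nu}$, so they are integrable. As $w$ is also bounded, $Iw$ is bounded, and \eqref{eq:rep} gives $\int w|\Delta u|\leq\int|K|\rho\,Iw<\infty$. Now test the identity
$$\Delta\big(\Theta(u)\big)=|\nabla w|^2+w\Delta u$$
against $\eta_R$ and let $R\to\infty$. Since $\int\Theta(u)\Delta\eta_R\to0$, we get $\int|\nabla w|^2=-\int w\Delta u<\infty$. Therefore
\begin{equation}\label{eq:chain}
\int|\nabla w^*|^2\leq\int|\nabla w|^2=\int w\,I(K\rho)\leq\int w\,I\rho\leq\int w^*I(\rho^*)=\int|\nabla w^*|F.
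\end{equation}
The last step is an integration by parts in $r$; there are no boundary terms because $w^*$ is bounded and has compact support.

Since $\theta(v)\in H^1(\mr^n)$ for all $s<t$, the monotone function $v$ is locally absolutely continuous on $(0,\infty)$. Given $0<a<b$, take $s=v(b)$ and $t=v(a)$ in \eqref{eq:chain} to obtain
$$\int_{B_b\setminus B_a}|v'|\big(|v'|-F\big)\ud x\leq0,$$
which is also true when $v(a)=v(b)$. As $a$ and $b$ are arbitrary, the integrand is nonpositive a.e. This proves \eqref{eq:claim}.

Now Lemma \ref{lem:poh}, \eqref{eq:claim} and \eqref{eq:square} give
$$M=\int(-rv')\rho^*\ud x\leq\int rF\rho^*\ud x=\frac{M^2}2,$$
so $M\geq2$.

If $M=2$, then $-v'=F$ a.e., so the two ends of \eqref{eq:chain} agree. Choose $s<t$ with $w\not\equiv0$. Equality in the Riesz inequality shows that $u$ is radial about some point $x_0$. The proof of Theorem \ref{thm:main} used normality or the sign of $R_g$ only through \eqref{eq:rep}, which is invariant under translations. It therefore applies to $u(\cdot+x_0)$ and gives $u=U_\lambda(\cdot-x_0)$. Conversely, these metrics have volume $|\ms^n|$.
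\end{proof}

\end{document}
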